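\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\upO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakk}{\mathfrak{k}}
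\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakK}{\mathfrak{K}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Omin}{\overline{\mathcal{O}}_{\textup{min}}}
\newcommand{\ds}{\tau^{\textup{ds}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Howe duality for automorphism groups of real and complex Jordan algebras}
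\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a simple Jordan algebra which is either complex, or real, split and non-Euclidean. Frahm and Labriet decomposed the minimal representation of the conformal group of $V$ under the dual pair $\Aut(V)\times\PGL(2)$. They obtained a correspondence that is one-to-one almost everywhere on the tempered dual of $\PGL(2)$.

We determine the correspondence for all irreducible representations, unitary or not, that occur as quotients of the smooth vectors. It is multiplicity-free. It is one-to-one, except that a single finite-dimensional representation of $\PGL(2)$ has two partners when $\Aut(V)$ is of type $F_4$ or $C_r$, $r\geq4$. We also express the big theta lifts through degenerate principal series, and prove that the algebraic and the smooth big theta lifts coincide. The results include the pair $F_4(\CC)\times\PGL(2,\CC)$ in $E_7(\CC)$.
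\end{abstract}

\section*{Introduction}

Restricting a minimal representation to a dual pair $G\times G'$ raises two problems. One is to decompose the unitary representation into a direct integral. The other is to find all irreducible quotients $\pi\boxtimes\tau$ of the smooth vectors, and to decide whether they define a bijection. The first problem sees only unitary representations, and only up to a null set. The second, solved by Howe \cite{How89} for the metaplectic representation, is the one needed for automorphic forms.

Frahm and Labriet \cite{FL26} solved the first problem for the pairs $\Aut(V)\times\PGL(2)$ in conformal groups of Jordan algebras, and they raised the second as a question. We answer it here. Their bijection extends to all irreducible representations of $\PGL(2)$, with a short list of exceptions that we determine exactly.

\paragraph{Statement of the results.}
Let $V$ be a simple Jordan algebra over $\FF=\CC$ with $\dim V>3$, or one of the following algebras over $\FF=\RR$:
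$$ M(r,\RR),\ \Skew(2r,\RR)\ \ (r\geq3),\qquad \Herm(3,\OO_s),\qquad \RR^{p,q}\ \ (p,q\geq2,\ p+q\text{ even}). $$
This is the list in \cite[Section 5]{FL26} with two omissions. For Euclidean $V$ the group $\Aut(V)$ is compact and the two problems coincide. For $V=\Sym(2,\CC)$ the pair is the classical $\upO(2,\CC)\times\mathrm{SL}(2,\CC)$.

Put $G=\Aut(V)$ and $G'=\PGL(2,\FF)$. Let $\Pi^\infty$ be the space of smooth vectors of the minimal representation and $\Pi$ its Harish-Chandra module. We write $|\cdot|$ for the normalized absolute value of $\FF$, so $|t|=t\bar t$ if $\FF=\CC$. A character of $\FF^\times$ has the form $\chi=\chi_0|\cdot|^\nu$ with $\chi_0$ trivial on $\RR_+$, and we put $\Re\chi=\Re\nu$. The irreducible representations of $G'$ are the Langlands quotients $\tau_\chi$ of the principal series $I'(\chi)$, $\Re\chi\geq0$, and for $\FF=\RR$ also the discrete series $\ds_{2m}$, $m\geq1$.

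\begin{thmalph}[see Section~\ref{sec:Howe}]\label{thmA}
Let $\pi$ and $\tau$ be irreducible Casselman--Wallach representations of $G$ and $G'$. The space $\Hom_{G\times G'}(\Pi^\infty,\pi\widehat\otimes\tau)$ has dimension at most one.
\begin{enumerate}
\item[(1)] For given $\pi$, it is non-zero for at most one $\tau$.
\item[(2)] For given $\tau$, it is non-zero for exactly one $\pi$, except in the following cases.
\begin{enumerate}
\item[(a)] If $V=\Skew(2r,\FF)$ with $r\geq4$ and $\tau$ is trivial, there are exactly two such $\pi$.
\item[(b)] If $V$ is exceptional and $\tau=\tau_{|\cdot|^{5/2}}$, there are exactly two such $\pi$. Here $\tau$ is $S^4\CC^2$ for $\FF=\RR$ and $S^4\CC^2\otimes\overline{S^4\CC^2}$ for $\FF=\CC$.
\item[(c)] If $V=\RR^{2,q}$ and $\tau=\tau_\chi$, where $\chi=|\cdot|^{m-1/2}\sgn^{m+1+q/2}$ for an integer $1\leq m<q/2$, there is no such $\pi$.
\end{enumerate}
\end{enumerate}
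\end{thmalph}

For an irreducible Harish-Chandra module $\tau$ of $G'$, the maximal $\tau$-isotypic quotient of $\Pi$ has the form $\Theta(\tau)\boxtimes\tau$. The big theta lift $\Theta(\pi)$ is defined in the same way. Let $r$ be the rank and $d$ the Peirce constant of $V$, and let $\calO_0\subseteq V$ be the cone of elements of rank one and trace zero. We denote by $I(\chi)$ the Harish-Chandra module of the degenerate principal series
$$ \{\varphi\in C^\infty(\calO_0):\varphi(tx)=\chi(t)^{-1}|t|^{-\rho}\varphi(x)\text{ for }t\in\FF^\times\},\qquad\rho=\tfrac{rd}4-\tfrac12. $$

\begin{thmalph}[see Section~\ref{sec:BigTheta}]\label{thmB}
Let $\Re\chi\geq0$.
\begin{enumerate}
\item[(1)] If $\tau_\chi$ is infinite-dimensional, then $\Theta(\tau_\chi)\simeq I(\chi)$.
\item[(2)] If $\tau_\chi$ is finite-dimensional and $\tau'$ is the other constituent of $I'(\chi)$, there is an exact sequence $\Theta(\tau')\to I(\chi)\to\Theta(\tau_\chi)\to0$.
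\item[(3)] $\Theta(\ds_{2m})$ is a non-zero submodule of $I(|\cdot|^{m-1/2})\oplus I(|\cdot|^{m-1/2}\sgn)$.
\item[(4)] $\Theta(\pi)$ has finite length for every irreducible $\pi$.
\end{enumerate}
\end{thmalph}

The next result says that, in both directions, these algebraic lifts are the Harish-Chandra modules of the smooth ones.

\begin{thmalph}[see Section~\ref{sec:Continuity}]\label{thmC}
Every homomorphism from $\Pi$ to a Harish-Chandra module $\mathcal W$ of $G\times G'$ of finite length extends to a continuous map from $\Pi^\infty$ to the Casselman--Wallach globalization of $\mathcal W$.
\end{thmalph}

\paragraph{Method of proof.}
In the $L^2$-model, $\Pi$ consists of functions on the cone $\calO$ of rank one elements. The Plancherel formula in \cite{FL26} comes from the open set $\calO\setminus\calO_0$. We use its complement: a Mellin transform along $\calO_0$ maps $\Pi^\infty$ continuously onto a degenerate principal series. An upper bound for $K$-types, obtained from $\gr\Pi$, shows that this map loses nothing. This gives Theorem~\ref{thmB}, and derivatives with respect to $\chi$ give Theorem~\ref{thmC}.

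For Theorem~\ref{thmA} we look for a single $K$-type that generates $\Theta(\tau)$. Lemma~\ref{lem:Key} reduces this to the invertibility of an explicit operator on $S^2V$. The operator degenerates only when $d=4$, $r\geq4$ or $(r,d)=(3,8)$, and these are the exceptions (a) and (b).

\paragraph{Relation to other work.}
Almost every constituent of the direct integral in \cite[Theorems A and B]{FL26} is a quotient of $\Pi^\infty$. That correspondence is therefore the part of ours in which $\tau$ is tempered, up to the conventions discussed in Remarks~\ref{rem:Sign} and~\ref{rem:Group}.

The closest result is due to Savin \cite{Sav26}. He proved Theorem~\ref{thmA}(2), including the exception (b), for Harish-Chandra modules of the pair $F_{4(4)}\times\PGL(2,\RR)$. Finite length of the big lifts for that pair is due to Loke and Savin \cite{LS26}. The $p$-adic analogue, with the same exception, is due to Karasiewicz and Savin \cite{KS23}, after \cite{Sav94}. For classical $V$, much of Theorem~\ref{thmA} can also be derived from Howe's theorem by see-saw arguments, and we do so for (a). The main additions here are Howe duality for $F_4(\CC)\times\PGL(2,\CC)$, and Theorems~\ref{thmB} and~\ref{thmC} for the whole family. Theorem~\ref{thmC} also carries Savin's theorem over to smooth vectors. For classical dual pairs, the comparison of the algebraic and smooth correspondences is studied in \cite{BS17}.

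Several ideas are borrowed. The use of a generating $K$-type of multiplicity one goes back to \cite{How89}. Generators are read off from a linear section of $\gr\Pi$ in \cite{Sav26}, where the Casimir operator and the minimal representation of $E_6$ are also used to explain (b). Our Mellin transform is an archimedean version of the Jacquet module computations in \cite{Sav94,KS23}.

\section{Minimal representations and the dual pair}

This section collects the known facts that we use. The conventions follow \cite{FL26}.

\subsection{The Jordan algebra and its conformal algebra}

Let $e$ be the unit of $V$, $\tr$ the Jordan trace, $V_0=\ker\tr$ and $\langle x,y\rangle=\tr(xy)$. Write $L(x)$ for multiplication by $x$, and put
$$ P(x)=2L(x)^2-L(x^2),\qquad x\Box y=L(xy)+[L(x),L(y)],\qquad (x\otimes y)a=\langle y,a\rangle x. $$
We identify $S^2V$ with the symmetric operators on $V$ by $x\odot y=\frac12(x\otimes y+y\otimes x)$. The conformal algebra $\co(V)=V\oplus\mathfrak{str}(V)\oplus V$ has the bracket
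\begin{multline}\label{eq:Bracket}
[(u_1,T_1,v_1),(u_2,T_2,v_2)]\\
=(T_1u_2-T_2u_1,\ [T_1,T_2]+2u_1\Box v_2-2u_2\Box v_1,\ T_2^\#v_1-T_1^\#v_2),
\end{multline}
where $\#$ is the adjoint. Its invariant form $B$ is normalized by $B((u,0,0),(0,0,v))=\langle u,v\rangle$. The Lie algebra $\frakg'$ of $G'$ is spanned by $E=(e,0,0)$, $H=(0,2L(e),0)$ and $F=(0,0,e)$. As a module for $G\times G'$,
$$ \co(V)=\frakg\oplus(V\otimes\frakg'),\qquad a\otimes E=(a,0,0),\quad a\otimes H=(0,2L(a),0),\quad a\otimes F=(0,0,a). $$

Fix a Cartan involution $\vartheta$ of $V$, with eigenspaces $V^\pm$, and a Jordan frame $c_1,\ldots,c_r\in V^+$, with Peirce spaces $V_{ij}$. They determine Cartan decompositions $\co(V)=\frakK\oplus\frakP$, $\frakg=\frakk\oplus\frakp$ and $\frakg'=\frakk'\oplus\frakp'$, where
$$ \frakP=\{(u,T,\vartheta u):\vartheta T^\#\vartheta=T\}. $$
Let $K\subseteq G$ and $K'\subseteq G'$ be the maximal compact subgroups. We have $V^+\otimes\frakk'\subseteq\frakK$. For $\FF=\RR$ we have $\frakP=\frakp\oplus(V^+\otimes\frakp')\oplus(V^-\otimes\frakk')$.

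Put $J=V_\CC$ if $\FF=\RR$ and $J=V$ if $\FF=\CC$, and let $J^+\subseteq J$ be the complex span of $V^+$. Let $\calO(J)=\{x\neq0:P(x)=x\otimes x\}$ be the cone of rank one elements, and $\calO_0(J)=\calO(J)\cap J_0$. The sets of $\FF$-points of these cones are $\calO$ and $\calO_0$.

\begin{fact}\label{fact:Jordan}
Let $J$ be a complex simple Jordan algebra with $\dim J>3$.
\begin{enumerate}
\item[(1)] The operator $\mathsf P:a\odot a\mapsto P(a)$ on $S^2J$ is diagonalizable with eigenvalues $1$ and $-d/2$. The second eigenspace $\calP$ generates the ideal of $\calO(J)$. If $r\leq3$, then $\calP$ is spanned by the elements $a\odot e-L(a)$.
\item[(2)] The $\Aut(J)_0$-module $J_0$ is irreducible, and $\calO_0(J)$ is its orbit of highest weight vectors. If $W_n(J)\subseteq S^nJ$ is the $n$-th Cartan power of $J_0$, then
$$ S^nJ=W_n(J)+e\cdot S^{n-1}J+\calP\cdot S^{n-2}J. $$
\item[(3)] Let $v,\bar v\in\calO_0(J)\cap J(c_1+c_2,1)$ with $\langle v,\bar v\rangle=1$. The derivation $h=4[L(v),L(\bar v)]$ is diagonalizable. It has the eigenvalue $2$ on $v$, $-2$ on $\bar v$, $\pm1$ on $J(c_1+c_2,\frac12)$, and $0$ on the orthogonal complement of these.
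\end{enumerate}
\end{fact}

Part (1) belongs to the Hua--Schmid decomposition \cite[Chapter XI]{FK94}; the space $\calP$ consists of the $2\times2$ minors. The first assertion of (2) is visible in the table of Section~\ref{sec:Examples}. The second holds because $\tr$ is a submersion on $\calO(J)$, whose closure is normal. For (3) see the proof of \cite[Lemma 4.2]{FL26}.

By (2), $\calO_0/\FF^\times$ is a flag manifold of $G$, so $K$ acts transitively on it. We put $\bS=\{x\in\calO_0:\langle x,\vartheta x\rangle=1\}$ and often regard $I(\chi)$ as a space of functions on $\bS$.

\subsection{The minimal representation}\label{sec:MinRep}

The minimal representation is realized on $L^2(\calO)$, see \cite{HKM14} and \cite[Section 1.2]{FL26}. The Lie algebra acts by differential operators: $(0,0,u)$ by multiplication with $-i\Re\langle x,u\rangle$, and $(u,0,0)$ by $-i\Re\langle\mathcal B,u\rangle$. Here
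$$ \mathcal B=\sum_{j,k}P(\widehat e_j,\widehat e_k)x\,\partial_j\partial_k+\frac{d\dim_\RR\FF}2\sum_j\widehat e_j\partial_j, $$
where $(e_j)$ is a real basis of $V$ and $(\widehat e_j)$ is its dual basis for $\Re\langle\cdot,\cdot\rangle$. The group $G$ acts by translation. The element $a_t\in G'$, $t\in\FF^\times$, with $\operatorname{Ad}(a_t)(u,T,v)=(t^{-1}u,T,tv)$ acts by
$$ a_tf(x)=|t|^{rd/4}f(tx). $$
We use three further properties.
\begin{itemize}
\item If $\co(J)$ is not of type $A$, the annihilator of $\Pi$ is the Joseph ideal \cite[Theorem B]{HKM14}.
\item If $V\not\simeq\RR^{p,q}$, then $\frakP_\CC$ is irreducible, and the $\frakK$-types of $\Pi$ are its Cartan powers, each occurring once \cite[Theorem 3.8]{HKM14}. The spherical vector $\psi_0$ is a radial function, so it is fixed by $K\times K'$.
\item Every element of the center $\calZ$ of $U(\frakg')$ acts on $\Pi$ like an element of $U(\frakg)^G$ \cite[Lemma 3.5 and Theorem 3.6]{FL26}.
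\end{itemize}

\subsection{Representations of \texorpdfstring{$\PGL(2,\FF)$}{PGL(2,F)}}

Let $I'(\chi)$ be the space of $K'$-finite functions on $G'$ with $\varphi(na_tg)=\chi(t)|t|^{1/2}\varphi(g)$ for $n\in\exp(\FF F)$. Fix a maximal torus $T'\subseteq K'$, equal to $\{a_t:|t|=1\}$ if $\FF=\CC$. Let $\sigma_m$, $m\geq1$, be the $K'$-type of highest weight $m$, normalized so that $\frakp'_\CC\simeq\sigma_1$. The $K'$-types of highest weight zero are the trivial type $\sigma_0$ and, for $\FF=\RR$, the character $\sgn$.

\begin{fact}[see {\cite[Chapter II]{Kna86}}]\label{fact:PGL}
For $\Re\chi\geq0$, the module $\tau_\chi$ is the unique irreducible submodule of $I'(\chi^{-1})$, and it contains the lowest $K'$-type $\sigma(\chi)$. It is a proper submodule if and only if it is finite-dimensional. The quotient is then $\ds_{2m}$, with $\nu=m-\frac12$ and lowest $K'$-type $\sigma_m$, if $\FF=\RR$. It is an irreducible principal series if $\FF=\CC$. An irreducible module has multiplicity-free $K'$-types, and is determined by its lowest $K'$-type and its infinitesimal character.
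\end{fact}

Let $\Pi_{(m)}$ be the space of highest weight vectors of weight $m$ for the identity component $K'_0$. For $\FF=\RR$ this is just the weight space. If $s_+\in\frakp'_\CC$ is a highest weight vector, then $s_+\Pi_{(m-1)}\subseteq\Pi_{(m)}$. Put
$$ Q(\sigma_m)=\Pi_{(m)}/s_+\Pi_{(m-1)}\qquad(m\geq1), $$
and let $Q(\sigma)$ be the $\sigma$-isotypic part of $\Pi$ if $\dim\sigma=1$. These are $(\frakg,K)$-modules with a commuting action of $\calZ$. If $\tau$ has lowest $K'$-type $\sigma$, then $\Theta(\tau)$ is a quotient of $Q(\sigma)$.

To $\sigma=\sigma(\chi)$ we attach an element $\Omega_\sigma\in\calZ$. It is the Casimir element $\Omega$ if $\dim\sigma=1$. Otherwise $\FF=\CC$, and $\Omega_\sigma=\sum p_jk_j$, where $(k_j)$ is an orthonormal basis of $\frakk'$ and $p_j=\sqrt{-1}\,k_j\in\frakp'$. Let $\gamma(\chi)$ be the eigenvalue of $\Omega_\sigma$ on $I'(\chi^{-1})$. Up to a constant factor it equals $\nu^2-\frac14$ in the first case and $\pm m\nu$ in the second, where $\pm m$ is the degree of $\chi_0$. In particular, $\gamma$ takes every complex value on $\{\chi:\Re\chi\geq0,\ \sigma(\chi)=\sigma\}$.

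For $\FF=\RR$ we complete $s_+$ to a standard triple $(s_+,s_0,s_-)$ with $s_0\in\frakk'_\CC$. We normalize $\Omega$ so that $s_-s_+=\Omega-\gamma_{m+1}$ and $s_+s_-=\Omega-\gamma_m$ in weight $m$, where $\gamma_m=m(m-1)$. Then
\begin{equation}\label{eq:Ladder}
s_-^ms_+^m=(\Omega-\gamma_1)\cdots(\Omega-\gamma_m)\qquad\text{on }\Pi_{(0)}.
\end{equation}

\section{The graded module}

We now find generators of the modules $Q(\sigma)$ and bound their $K$-types. Both are done on the level of $\gr\Pi$.

\subsection{The minimal nilpotent orbit}

Let $\Omin\subseteq\co(J)$ be the closure of the adjoint orbit of the long root vector $(c_1,0,0)$. We write elements of $\co(J)$ as
$$ Y=(x,-2S,-y),\qquad S=L(\ell)+D,\qquad x,\ell,y\in J,\quad D\in\mathfrak{aut}(J). $$

\begin{lemma}\label{lem:Orbit}
If $Y\in\Omin$, then $x,y\in\calO(J)\cup\{0\}$ and
\begin{equation}\label{eq:Quadrics}
x\Box y=\tr(\ell)S,\qquad 2S^2=x\Box y+x\otimes y.
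\end{equation}
If moreover $x\neq0$, then $Y=\exp(\ad(0,0,\xi))(x,0,0)$ for some $\xi\in J$.
\end{lemma}

\begin{proof}
By \eqref{eq:Bracket}, the identity $[Y,[Y,Y']]=-2B(Y,Y')Y$ holds for $Y=(c_1,0,0)$ and all $Y'$. Hence it holds on $\Omin$. For $Y'=(0,0,a)$ its first component is $P(x)a=\langle x,a\rangle x$, and the same holds for $y$ by symmetry. The middle component for $Y'=H$ and the first component for $Y'=(a,0,0)$ give \eqref{eq:Quadrics}.

If $x\neq0$, we can move $Y$ by $\Str(J)_0$ so that its highest root component is non-zero. It then lies in the open Bruhat cell, which is contained in $\exp(\ad(0,0,J))\Str(J)_0(c_1,0,0)$.
\end{proof}

Write $\co(J)=\mathfrak{aut}(J)\oplus(J\otimes\fraks)$ with $\fraks=\mathfrak{sl}(2,\CC)$, and regard its elements as linear functions by means of $B$. Then $a\otimes\fraks$ is spanned by $\langle x,a\rangle$, $\langle\ell,a\rangle$ and $\langle y,a\rangle$. Define a linear map $\Delta$ from $S^2J$ to $\fraks$-invariant quadratic polynomials by
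$$ \Delta(a\odot a)=\langle\ell,a\rangle^2-\langle x,a\rangle\langle y,a\rangle. $$
Let $A$ be the quotient of $\CC[\Omin]$ by the ideal generated by $\mathfrak{aut}(J)$ and $\Delta(e\odot e)$. Let $\calY\subseteq A$ be the image of $\Delta(S^2J)$.

\begin{lemma}[Key Lemma]\label{lem:Key}
The following hold in $A$.
\begin{enumerate}
\item[(1)] $(a\otimes s)(b\otimes s')=(a\otimes s')(b\otimes s)$ for $a,b\in J$ and $s,s'\in\fraks$.
\item[(2)] $\calY\cdot(J\otimes\fraks)=0$.
\item[(3)] $\calY=0$, unless $d=4$ and $r\geq4$, or $(r,d)=(3,8)$. In the last case $\calY$ is a quotient of the $\Aut(J)$-module $J_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $D=0$ in \eqref{eq:Quadrics} and take skew-symmetric parts. The first equation gives $[L(x),L(y)]=0$, and the second then gives $x\otimes y=y\otimes x$. Under $\fraks$ these relations generate $\Lambda^2J\otimes\Lambda^2\fraks$, which proves (1). Thus $A$ is a quotient of the ring $\bigoplus_nS^nJ\otimes S^n\fraks$.

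(2) Define $\mathsf L:S^2J\to S^2J$ by $\mathsf L(a\odot a)=L(a^2)$. The symmetric part of the second equation in \eqref{eq:Quadrics} becomes
$$ (\mathsf P+\mathsf L)(\ell\odot\ell)=(\mathsf L+1)(x\odot y). $$
The $\fraks$-invariant components of $\ell\odot\ell$ and $x\odot y$ are $\frac13$ and $-\frac23$ times $\ell\odot\ell-x\odot y$. Since $\mathsf P$ and $\mathsf L$ are self-adjoint, we obtain
\begin{equation}\label{eq:Lambda}
\Delta(\Lambda u)=0\quad\text{in $A$ for all }u\in S^2J,\qquad\text{where }\Lambda=\mathsf P+3\mathsf L+2.
\end{equation}
For $v\in\calO_0(J)$ we have $v^2=0$, so $\Lambda(v\odot v)=3v\odot v$. Hence $\Delta$ vanishes on $W_2(J)$, and by definition it vanishes on $e\odot e$.

Let $\fraks_2\subseteq S^2\fraks$ be the five-dimensional summand. Since $x$ has rank at most one, $\calP\otimes\fraks_2$ vanishes in $A$. As $\fraks\cdot\fraks_2=S^3\fraks$, so does $(\calP\cdot J)\otimes S^3\fraks$. Now (2) follows, because Fact~\ref{fact:Jordan}(2) gives
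$$ S^3J=\big(W_2(J)+\CC\,e\odot e+\calP\big)\cdot J. $$

(3) We have $\mathsf P(a\odot e)=\mathsf L(a\odot e)=L(a)$. From $\mathsf P^2=(1-\frac d2)\mathsf P+\frac d2$ we get
$$ \mathsf P(L(a))=(1-\tfrac d2)L(a)+\tfrac d2\,a\odot e. $$
So $\mathcal L=J\odot e+L(J)$ is stable under $\mathsf P$, and it contains the image of $\mathsf L$. On $S^2J/\mathcal L$ the operator $\Lambda$ equals $\mathsf P+2$. Its possible eigenvalues there are $3$ and $2-\frac d2$, and the second is absent if $r\leq3$. Unless $d=4$ and $r\geq4$, it follows from \eqref{eq:Lambda} that $\calY=\Delta(\mathcal L)$.

Taking $u=a\odot e$ in \eqref{eq:Lambda} gives $\Delta(a\odot e)=-2\Delta(L(a))$. Hence $\Delta(L(e))=0$ and $\calY=\Delta(L(J_0))$. If $r=2$, then $L(a)=a\odot e$ for $a\in J_0$, so $\calY=0$. In general $\mathsf L(L(a))=\mu L(a)$ for $a\in J_0$, where $\Tr L(a)^2=\mu\langle a,a\rangle$. The choice $a=c_1-c_2$ shows that $\mu=1+\frac{(r-2)d}4$. Therefore
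$$ 0=\Delta(\Lambda L(a))=\tfrac34\big(8+(r-4)d\big)\Delta(L(a))\qquad(a\in J_0). $$
For $r\geq3$ the factor vanishes only if $(r,d)=(3,8)$.
\end{proof}

\subsection{Generators}

In this subsection and the next, $V\not\simeq\RR^{p,q}$. Filter $\Pi$ by the spaces $U_n(\co(V))\psi_0$ and put $R=\gr\Pi$. The $n$-th space contains no Cartan power of $\frakP_\CC$ beyond the $n$-th, and the filtration is strictly increasing. So the degree $n$ part of $R$ is the $n$-th Cartan power. Hence $R=\CC[X]$, where $X\subseteq\frakP_\CC$ is the closed cone of highest weight vectors. This cone is irreducible and normal, and it is smooth away from $0$.

For $\FF=\CC$ we identify $\frakP_\CC$ and $\frakK_\CC$ with $\co(J)$, and $X=\Omin$. For $\FF=\RR$ we have $X=\Omin\cap\frakP_\CC$. Indeed, the non-zero orbits in this intersection are conical and have equal dimension \cite{KR71}, so each is closed in projective space. The intersection contains the points $\iota(x)$ defined in the next subsection.

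We define $R_{(m)}$ like $\Pi_{(m)}$. Since $R$ is a domain, $\gr Q(\sigma_m)=R_{(m)}/s_+R_{(m-1)}$ for $m\geq1$. To each $K'$-type we attach a $K$-type:
$$ W(\sigma_m)=W_m:=W_m(J^+)\quad(m\geq0),\qquad W(\sgn)=V^-_\CC. $$
These are irreducible and self-dual. For $V^-_\CC$ see Section~\ref{sec:Examples}.

\begin{proposition}\label{prop:Generators}
The module $Q(\sigma)$ is generated over $U(\frakg)\otimes\CC[\Omega]$ by a quotient of $W(\sigma)$, except possibly when $\sigma=\sigma_0$ and $V$ is exceptional or $V=\Skew(2r,\FF)$, $r\geq4$. For exceptional $V$, the module $Q(\sigma_0)$ is generated by $\psi_0$ and a quotient of $W_1$.
\end{proposition}

\begin{proof}
The symbol of $\Omega$ is a multiple of $\Delta(e\odot e)$. By the graded Nakayama lemma, it suffices to find the highest weight vectors for $K'_0$ in $\bar R=R/(\frakp,\Delta(e\odot e))$. This ring is a quotient of $A$.

Let $\FF=\CC$. The space $S^n\fraks$ is the sum of $\sigma_n$ and the multiples of the quadratic invariant. By Lemma~\ref{lem:Key}(1) and (2), $\bar R_{(m)}$ is spanned by $(J^+\otimes s_+)^m$ for $m\geq1$, and $\bar R_{(0)}=\CC+\calY$.

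Let $\FF=\RR$. Then $\bar R$ is generated by $a_\pm=a\otimes s_\pm$ for $a\in J^+$ and $b_0=b\otimes s_0$ for $b\in V^-_\CC$, while $a\otimes s_0$ and $b\otimes s_\pm$ vanish. Lemma~\ref{lem:Key}(1) gives $a_\pm b_0=0$, and shows that $a_+a'_-$ and $b_0b'_0$ lie in the image of $\calY$. By Lemma~\ref{lem:Key}(2), $\bar R_{(m)}$ is again spanned by $(J^+\otimes s_+)^m$ for $m\geq1$. The space $\bar R_{(0)}$ is spanned by $V^-_\CC\otimes s_0$, which has type $\sgn$, and by $1$ and the image of $\calY$, which are $K'$-invariant. As $\Delta(a\odot b)=0$, this image comes from the $\vartheta$-invariant part of $\calY$.

In both cases Fact~\ref{fact:Jordan}(2), applied to $J^+$, shows that $(J^+\otimes s_+)^m$ is spanned by $W_m$ modulo $s_+R_{(m-1)}$. It remains to apply Lemma~\ref{lem:Key}(3).
\end{proof}

\subsection{Bounds for \texorpdfstring{$K$}{K}-types}

For $x\in\bS$ put
$$ \iota(x)=\exp(\ad(0,0,i\vartheta x))(ix,0,0)=(ix,\,2x\Box\vartheta x,\,i\vartheta x)\in X. $$
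The map $\iota$ is equivariant for $K$ and for the $a_t$ with $|t|=1$. Pairing with $E$, $F$ and $H$ shows that the component of $\iota(x)$ in $\frakp'_\CC$ is a non-zero multiple of $H$ that does not depend on $x$.

\begin{lemma}\label{lem:Dense}
The Zariski closure of $\iota(\bS)$ has dimension at least $\dim X-\dim\frakp'$. Consequently $\CC^\times K'_{0,\CC}\,\iota(\bS)$ is Zariski dense in $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:Quadrics}, a point of $X$ with $\tr\ell\neq0$ is determined by $(x,y)$ up to the sign of $S$. For $\FF=\RR$ we also have $y=-\vartheta x$. Thus $\dim X\leq\dim_\RR\calO$. The projection to $(x,y)$ maps $\iota(\bS)$ onto a totally real manifold of dimension $\dim\bS=\dim_\RR\calO-\dim\frakp'$. This gives the first claim. The second follows because $\CC^\times K'_{0,\CC}H$ is open in $\frakp'_\CC$.
\end{proof}

Next we use coordinates adapted to $T'$. For $\FF=\CC$ take $(s_+,s_0,s_-)=(F,-H,E)$. For $\FF=\RR$ the triple $(s_+,s_0,s_-)$ is conjugate to this one under $\PGL(2,\CC)$. From now on, $x\otimes s_-$ denotes the component of $Y\in X$ in $J\otimes s_-$. Thus $x\in J^+$, and $s_+$ is the function $\tr x$. By Lemma~\ref{lem:Orbit}, a point with $x\neq0$ has the form
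$$ Y(x,\xi)=\exp(\ad(\xi\otimes s_+))(x\otimes s_-),\qquad\xi\in J. $$
Put $Z=\{Y\in X:x\neq0,\ \tr x=0\}$.

\begin{lemma}\label{lem:Divisor}
For $m\geq1$, a function $\phi\in R_{(m)}$ that vanishes on $Z$ lies in $s_+R_{(m-1)}$.
\end{lemma}

\begin{proof}
Since $X$ is normal, it suffices to compare the orders of $\phi$ and $s_+$ along each component $Z'$ of $\{s_+=0\}$. The derivative of $s_+$ along $a\otimes s_0\in\frakK_\CC$, $a\in J^+$, is a non-zero multiple of $\langle x,a\rangle$. So $s_+$ vanishes to order one along every component that meets $Z$, and these components cause no difficulty.

Any other $Z'$ is a component of $\{x=0\}$. It is therefore stable under the connected group generated by the centralizer of $s_0$ in $\frakK_\CC$. This group acts irreducibly on $J^+\otimes s_+$, because $J^+$ is simple. Hence all non-zero elements of $J^+\otimes s_+$ have the same order along $Z'$. Having positive weight, $\phi$ lies in the ideal that they generate.
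\end{proof}

\begin{proposition}\label{prop:Bound}
Let $\sigma=\sigma(\chi)$, and let $\Xi$ be the operator induced by $\Omega_\sigma$ on $\gr Q(\sigma)$. For every $K$-type $W$, the $\CC[\Xi]$-module $\Hom_K(W,\gr Q(\sigma))$ is free, of rank at most the multiplicity of $W$ in $I(\chi)$.
\end{proposition}

\begin{proof}
If $\dim\sigma=1$, then $\Xi$ is multiplication by $\Delta(e\odot e)$, up to a constant. Otherwise $\FF=\CC$ and $\sigma=\sigma_m$ with $m\geq1$. Then Lemma~\ref{lem:Divisor} identifies $\gr Q(\sigma)$ with a space of functions on $Z$. The variety $Z$ is irreducible, being the image of $\calO_0\times J$. Write $\Omega_\sigma$ in a weight basis. One of its three terms kills highest weight vectors and one is a multiple of $s_+$. So $\Xi$ is multiplication by $m$ times the linear function $s_0$, up to a constant.

In both cases the module is graded and torsion-free, hence free. Restriction to $\iota(\bS)$ is a $K$-map from $\gr Q(\sigma)$ to $I(\chi)$ or $I(\chi^{-1})$, and these two are isomorphic as $K$-modules by means of $\vartheta$. The restriction turns $\Xi$ into a non-zero constant, which we normalize to be $1$. It suffices to show that its kernel is $(\Xi-1)\gr Q(\sigma)$.

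Let $\dim\sigma=1$ and let $\phi$ be in the kernel. Modulo $\Xi-1$, we may assume that $\phi$ is the sum of an even and an odd homogeneous function. The Weyl element of $K'_0$ maps $\iota(x)$ to $-\iota(\vartheta x)$. So $\phi$ vanishes on $-\iota(\bS)$ as well, and both summands vanish on $\iota(\bS)$. They are zero by Lemma~\ref{lem:Dense}.

In the other case $\Xi$ has degree one, so we may assume that $\phi$ is homogeneous. As a highest weight vector, $\phi$ then vanishes on $\CC^\times\exp(\CC\ad s_+)\iota(\bS)\subseteq Z$. The orbit of $H$ under $\CC^\times\exp(\CC\ad s_+)$ has dimension two. By Lemma~\ref{lem:Dense} this subset is therefore dense in $Z$, and $\phi=0$ in $\gr Q(\sigma)$.
\end{proof}

\begin{proposition}\label{prop:DS}
Let $\FF=\RR$ and $m\geq1$. Then $W_m$ occurs exactly once in $Q(\sigma_m)$, while $V^-_\CC$ and $W_k$, $k<m$, do not occur.
\end{proposition}

\begin{proof}
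A $K$-map from one of these types $W$ to $R_{(m)}$ is an equivariant polynomial map $\Psi:X\to W$ with $\Psi(Y(zx,z^{-1}\xi))=z^m\Psi(Y(x,\xi))$. By Lemma~\ref{lem:Divisor} we must count the restrictions of such maps to $Z$.

Choose $v,\bar v\in J^+$ and $h\in\frakk_\CC$ as in Fact~\ref{fact:Jordan}(3). Every point of $Z$ is $K_\CC$-conjugate to some $Y(v,\xi)$. Combining the actions of $z^h$ and $T'_\CC$ gives
$$ \Psi(Y(v,z^{h+2}\xi))=z^{h-2m}\Psi(Y(v,\xi))\qquad(z\in\CC^\times). $$
As $z\to0$, the point on the left tends to some $Y(v,\lambda\bar v)\in X$. Its component in $J\otimes s_0$ is a non-zero multiple of $\lambda v\bar v\otimes s_0$. This must lie in $V^-_\CC\otimes s_0$, so $\lambda=0$.

It follows that $\Psi(Y(v,\xi))$ involves only eigenvalues $\geq2m$ of $h$, and that its component of eigenvalue $2m$ is $\Psi(Y(v,0))$. The largest eigenvalue of $h$ is $1$ on $V^-_\CC$. On $W_k$ it is $2k$, with multiplicity one. This gives the upper bounds. The $W_m$-component of $x^m$ is a map $\Psi$ that does not vanish on $Z$.
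\end{proof}

\subsection{\texorpdfstring{$V=\RR^{p,q}$}{V=R(p,q)}}\label{sec:RankTwoGraded}

Here $G=\upO(p-1,q)$. Put $\kappa=\frac{p-q}2$, and write $(i,j)$ for the $K$-type $\calH^i(\RR^{p-1})\boxtimes\calH^j(\RR^q)$ of spherical harmonics. If $p=2$, then $i\in\{0,1\}$. The module $I(\chi)$ consists of the $(i,j)$ with $(-1)^{i+j}=\chi(-1)$, each occurring once.

By \cite{KO03}, $\Pi$ extends to $\upO(p+1,q+1)$ and is the sum of the spaces $\calH^n(\RR^{p+1})\boxtimes\calH^{n+\kappa}(\RR^{q+1})$. The subgroup $\upO(p,q)$, which contains $G$ and $a_{-1}$, acts on $L^2(\calO)$ by translation. Filter $\Pi$ by $n$. By irreducibility, the raising operators are non-zero multiples of Cartan products. So $R=\gr\Pi$ is the sum of the components of bidegree $(n,n+\kappa)$ in the domain
$$ \CC[u,u_+,u_-]/(u^2+u_+u_-)\otimes\CC[w,w_0]/(w^2+w_0^2),\qquad u\in\CC^{p-1},\ w\in\CC^q. $$
The element $s_\pm$ acts by $u_\pm w_0$, hence injectively. The multiplicity space of $(i,j)$ in $R_{(m)}$ has the basis
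$$ u_+^{m+k}u_-^kw_0^l,\qquad k,l\geq0,\quad j+l=i+m+2k+\kappa. $$
For $m=0$ it is free of rank one over $\CC[s_+s_-]$, and $a_{-1}$ acts on this isotypic component by $(-1)^{i+j}$. Hence \emph{Proposition~\ref{prop:Bound} also holds for $V=\RR^{p,q}$}. For $m\geq1$, a basis element survives modulo $s_+$ exactly when $l=0$. Thus
\begin{equation}\label{eq:DSRankTwo}
Q(\sigma_m)|_K\simeq\bigoplus_{j-i-\kappa-m\,\in\,2\ZZ_{\geq0}}(i,j).
\end{equation}

\begin{remark}\label{rem:Sign}
We let $a_{-1}$ act by $f(x)\mapsto f(-x)$, as in \cite[Lemma 1.4]{FL26}. The action of the subgroup $\SO(2,1)\subseteq\upO(p+1,q+1)$, which is used in the proof of \cite[Lemma 4.5]{FL26}, differs from this action of $G'$ by $\sgn^\kappa$. This is why the parity shift for $p-q\equiv2\pmod4$ in \cite[Theorem B]{FL26} does not appear in our Theorem~\ref{thmB}.
\end{remark}

\section{Theta lifts vs.\ degenerate principal series}

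We construct continuous intertwining operators that attain the bound of Proposition~\ref{prop:Bound}. In this section $V$ is any algebra from our list.

\subsection{Intertwining operators}

For a character $\eta$ of $\FF^\times$ consider the Mellin transform
$$ \calM_\eta f(x)=\int_{\FF^\times}f(tx)\eta(t)\,d^\times t\qquad(x\in\calO). $$

\begin{lemma}\label{lem:Mellin}
For $\Re\eta>\frac{rd}4$ this defines a holomorphic family of continuous maps $\Pi^\infty\to C^\infty(\calO)$. It extends holomorphically to the region $\Re\eta>\max(0,\frac d2-1)$, which contains $\Re\eta\geq\rho$.
\end{lemma}

\begin{proof}
The structure group is transitive on $\calO$. By the Sobolev lemma, each derivative of $f\in\Pi^\infty$ is bounded on a compact set by finitely many norms $\|uf\|_{L^2}$ with $u\in U(\mathfrak{str}(V))$. The operators $a_t$ are unitary and commute with these $u$, and multiplication by polynomials is continuous on $\Pi^\infty$. So $f(tx)=O(|t|^{-rd/4}(1+|t|)^{-N})$ for every $N$, locally uniformly in $x$ and continuously in $f$. The same holds for derivatives in $x$. This proves the first claim.

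Let $\mathcal E$ be the Euler operator, taken to be the holomorphic one if $\FF=\CC$. On $\calO$ we have $\langle P(a,b)x,x\rangle=\langle P(x)a,b\rangle=\langle x,a\rangle\langle x,b\rangle$. Pairing the Bessel operator with $x$ therefore gives
$$ \mathcal E(\mathcal E+\tfrac d2-1)f=\sum_jx_j\cdot Y_jf, $$
where the $x_j$ are $\FF$-linear coordinates on $V$ and $Y_j\in(V,0,0)\otimes_\RR\CC$. Near $t=1$ write $\eta(t)=t^\alpha$ if $\FF=\RR$, and $\eta(t)=t^\alpha\bar t^\beta$ if $\FF=\CC$. Then
$$ \alpha(\alpha+1-\tfrac d2)\calM_\eta f=\sum_jx_j\calM_{t\eta}(Y_jf). $$
For $\FF=\CC$ there is also the conjugate identity with $\beta$, and one of $\Re\alpha$, $\Re\beta$ is at least $\Re\eta$. These identities continue $\calM_\eta$ step by step to the stated region. Finally $\rho>\max(0,\frac d2-1)$, because $r\geq2$ and $rd>2$.
\end{proof}

For $\chi$ in a neighborhood of $\{\Re\chi\geq0\}$ define
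$$ \Phi_\chi f(g)=\calM_{\chi|\cdot|^\rho}(gf)\big|_{\calO_0}\qquad(f\in\Pi^\infty,\ g\in G'). $$
The group $\exp(\FF F)$ acts trivially after restriction to $\calO_0$, and $a_t$ produces the factor $\chi(t)^{-1}|t|^{1/2}$. Both statements are clear where the integral converges, and they persist under continuation. So $\Phi_\chi$ is a continuous $G\times G'$-map from $\Pi^\infty$ to the globalization of $I(\chi)\boxtimes I'(\chi^{-1})$. As a map to $C^\infty(\bS\times K')$ it is holomorphic in $\chi$.

\begin{theorem}\label{thm:Iso}
Let $\Re\chi\geq0$ and $\sigma=\sigma(\chi)$. On highest weight vectors of type $\sigma$, the map $\Phi_\chi$ induces an isomorphism
$$ Q(\sigma)/(\Omega_\sigma-\gamma(\chi))Q(\sigma)\xrightarrow{\ \sim\ }I(\chi). $$
\end{theorem}

\begin{proof}
The map is well defined because $\sigma$ is the lowest $K'$-type of $I'(\chi^{-1})$ and occurs once.

The Lie algebra acts on $\Pi^\infty$ by essentially skew-adjoint differential operators. Their adjoints are defined on $C_c^\infty(\calO)$ and preserve it, so $C_c^\infty(\calO)\subseteq\Pi^\infty$. On this subspace $\calM_\eta$ is given by the integral for every $\eta$. Hence $f\mapsto\Phi_\chi f(1)$ maps $\Pi^\infty$ onto the smooth degenerate principal series. By density and admissibility, it maps $\Pi$ onto $I(\chi)$.

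Suppose that a linear functional $\lambda$ on $I(\chi)$ vanishes on the image of $Q(\sigma)$. Then $(\lambda\otimes1)\Phi_\chi(\Pi)$ is a submodule of $I'(\chi^{-1})$ without the type $\sigma$. It is zero by Fact~\ref{fact:PGL}, and evaluation at $1$ gives $\lambda=0$. So the map is surjective. By Proposition~\ref{prop:Bound}, no $K$-type occurs more often in its source than in its target. Hence it is bijective.
\end{proof}

\subsection{The big theta lifts}\label{sec:BigTheta}

\begin{proof}[Proof of Theorem~\ref{thmB}]
A $(\frakg',K')$-map $\Pi\to I'(\chi^{-1})$ is determined by its restriction to the type $\sigma(\chi)$. By Theorem~\ref{thm:Iso}, it equals $(\lambda\otimes1)\Phi_\chi$ for a unique linear functional $\lambda$ on $I(\chi)$. This proves (1).

In (2), the image of $\Pi$ in $I(\chi)\boxtimes\tau'$ is $\Sigma\boxtimes\tau'$, where $\Sigma\subseteq I(\chi)$ is a quotient of $\Theta(\tau')$. The map $(\lambda\otimes1)\Phi_\chi$ takes values in $\tau_\chi$ if and only if $\lambda(\Sigma)=0$. Hence $\Theta(\tau_\chi)=I(\chi)/\Sigma$.

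For (3), a linear functional on $Q(\sigma_m)$ is a vector of weight $-m$ in the $K'$-finite dual of $\Pi$ that is killed by $s_+$. The Verma module with this highest weight is irreducible. So a non-zero functional generates a copy of the self-dual module $\ds_{2m}$, and comes from a map $\Pi\to\ds_{2m}$. Thus
$$ \Theta(\ds_{2m})=Q(\sigma_m), $$
which is non-zero by Proposition~\ref{prop:DS} and \eqref{eq:DSRankTwo}.

Consider the two maps from (2) with $\nu=m-\frac12$. Suppose that both kill the class of $f\in\Pi_{(m)}$. The weight $m$ does not occur in $\tau_\chi$, so $\Phi_\chi f=0$ for both characters $\chi$. Theorem~\ref{thm:Iso} gives $s_-^mf=(\Omega-\gamma_m)f_1$ with $f_1\in\Pi_{(0)}$. Put $b(\Omega)=\prod_{j<m}(\Omega-\gamma_j)$. By \eqref{eq:Ladder} and the injectivity of $s_-$, we get $b(\Omega)f=s_+^mf_1$. Now $\Omega$ acts on $Q(\sigma_m)$ by $\gamma_m$, and $b(\gamma_m)\neq0$. So the class of $f$ is zero, which proves (3).

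For (4), $\Theta(\pi)$ has an infinitesimal character by Section~\ref{sec:MinRep}. The spaces $s_+^j\Pi_{(m-j)}$ give a finite filtration of $\Pi_{(m)}$ whose quotients are finite sums of modules $Q(\sigma)$. Each $Q(\sigma)$ has finite length modulo a maximal ideal of $\calZ$, by Theorem~\ref{thm:Iso} and (3). Hence $\Theta(\pi)$ is admissible, and therefore of finite length.
\end{proof}

\subsection{Automatic continuity}\label{sec:Continuity}

For $\Re\chi\geq0$, let $N(\chi,k)$ consist of those $f\in\Pi$ for which $z\mapsto\Phi_{\chi|\cdot|^z}f$ vanishes to order at least $k$ at $z=0$. Let $\mathcal N$ be the set of finite intersections of these spaces.

The Taylor polynomial of $\Phi_{\chi|\cdot|^z}$ modulo $z^k$ is a continuous $G\times G'$-map into a representation that is parabolically induced from a finite-dimensional one. So each $N\in\mathcal N$ is the kernel in $\Pi$ of a continuous intertwining map from $\Pi^\infty$ to a Casselman--Wallach representation. In particular $\Pi/N$ has finite length.

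\begin{lemma}\label{lem:Jets}
Let $\fraka\subseteq\calZ$ be an ideal of finite codimension and $m\geq0$. There is $N\in\mathcal N$ with $N\cap\Pi_{(m)}\subseteq\fraka\Pi$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the lowest type of a principal series and $b$ a non-zero polynomial. We first show:
\begin{equation}\label{eq:Jets}
\text{the image of some $N\in\mathcal N$ in $Q(\sigma)$ lies in }b(\Omega_\sigma)Q(\sigma).
\end{equation}
For each root $\zeta$ of $b$ choose $\chi_\zeta$ with $\Re\chi_\zeta\geq0$, $\sigma(\chi_\zeta)=\sigma$ and $\gamma(\chi_\zeta)=\zeta$. Put $N=\bigcap_\zeta N(\chi_\zeta,2\deg b)$. If $f\in Q(\sigma)$ comes from $N$, then $f=(\Omega_\sigma-\zeta)f_1$ by Theorem~\ref{thm:Iso}. Whenever $\sigma(\chi)=\sigma$ we have $\Phi_\chi f=(\gamma(\chi)-\zeta)\Phi_\chi f_1$, and $\gamma-\zeta$ has zeros of order at most two. So $f_1$ satisfies the same conditions with $\deg b$ lowered by one, and \eqref{eq:Jets} follows by induction. This settles $m=0$.

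Let $\FF=\RR$ and $m\geq1$. Choose $b\neq0$ with $b(\Omega)\in\fraka$. By \eqref{eq:Jets} and \eqref{eq:Ladder} there is $N$ with $N\cap\Pi_{(0)}\subseteq b(\Omega)s_-^ms_+^m\Pi_{(0)}$. Apply this to $s_-^mf$ for $f\in N\cap\Pi_{(m)}$. Since $s_-$ is injective, $f\in b(\Omega)\Pi$.

Let $\FF=\CC$ and $m\geq1$, and suppose that $N_1$ works for $m-1$. In $I'(\chi^{-1})$, the operator $s_+$ maps the highest weight line of $\sigma_{m-1}$, if present, to that of $\sigma_m$. It does so by an affine function of $\nu$, which is non-zero by generic irreducibility. Let $N_2$ be obtained from $N_1$ by raising all orders by one. Then $f'\in\Pi_{(m-1)}$ and $s_+f'\in N_2$ imply $f'\in N_1$.

Choose $b\neq0$ with $b(\Omega_{\sigma_m})\in\fraka$ and $b(\Omega_{\sigma_m})\Pi\subseteq N_2$, and choose $N_3$ as in \eqref{eq:Jets}. Any $f\in N_2\cap N_3\cap\Pi_{(m)}$ has the form $b(\Omega_{\sigma_m})f_1+s_+f'$ with $s_+f'\in N_2$. Thus $f'\in N_1\cap\Pi_{(m-1)}\subseteq\fraka\Pi$, and $f\in\fraka\Pi$.
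\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\phi:\Pi\to\mathcal W$ be the homomorphism, and let $\fraka$ be the annihilator of $\mathcal W$ in $\calZ$. Choose $m_0$ such that every composition factor of $\mathcal W$ has a $K'$-type of highest weight at most $m_0$. Choose $N\in\mathcal N$ as in Lemma~\ref{lem:Jets} for all $m\leq m_0$. The submodule $\phi(N)$ has no such $K'$-type, so it is zero.

Thus $\phi$ factors through $\Pi/N$. We use the Casselman--Wallach theorem \cite[Chapter 11]{Wal92}, which says that globalization is an equivalence of categories. The continuous map defining $N$ takes $\Pi^\infty$ into the closure of the image of $\Pi$, and this closure is the globalization of $\Pi/N$. The map $\Pi/N\to\mathcal W$ extends continuously to it.
\end{proof}

\section{Howe duality}\label{sec:Howe}

By Theorem~\ref{thmC}, we may prove Theorem~\ref{thmA} for Harish-Chandra modules. The space in question is then $\Hom_{\frakg,K}(\Theta(\tau),\pi)$. We have to find the maximal semisimple quotient of each $\Theta(\tau)$, and show that different $\tau$ give disjoint quotients.

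\subsection{The distinguished \texorpdfstring{$K$}{K}-type}

Assume $V\not\simeq\RR^{p,q}$. Choose $u_0\in V_{12}^-$ with $u_0^2=-(c_1+c_2)$, and put $x_0=\frac12(c_1-c_2+u_0)\in\bS$. Let $M\subseteq K$ be the stabilizer of $\FF x_0$. As a $K$-module, $I(\chi)$ is induced from a character of $M$. We use two kinds of elements of $M$.
\begin{itemize}
\item The Peirce reflection $P(e-2c_j)$, $j\geq3$, fixes $x_0$ and acts by $-1$ on $V(c_j,\frac12)$.
\item Let $u\in V_{12}^+$ be orthogonal to $x_0$, with $u^2=c_1+c_2$. Then $m_u=P(u+e-c_1-c_2)$ acts by $-1$ on the orthogonal complement of $u$ in $V_0\cap V(c_1+c_2,1)$. In particular $m_ux_0=-x_0$.
\end{itemize}

\begin{lemma}\label{lem:Types}
Let $\tau$ have lowest $K'$-type $\sigma$. Then $W(\sigma)$ occurs exactly once in $\Theta(\tau)$. If $\sigma'\neq\sigma$ and the highest weight of $\sigma'$ does not exceed that of $\sigma$, then $W(\sigma')$ does not occur.
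\end{lemma}

\begin{proof}
For discrete series this is Proposition~\ref{prop:DS}. We next prove the same statements for $I(\chi)$, with $\sigma=\sigma(\chi)$.

Let $\FF=\CC$ and $\sigma=\sigma_m$. Apply Fact~\ref{fact:Jordan}(3) to $v=x_0$ and $\bar v=\vartheta x_0$, so that $\exp(i\RR h)\subseteq M$. By Frobenius reciprocity, a copy of $W_k$ in $I(\chi)$ requires an eigenvector of $h$ in $W_k$ with eigenvalue $\pm2m$, the sign being fixed by $\chi$. There is none if $k<m$. For $k=m$ there is exactly one line, spanned by $v^m$ or $\bar v^m$, and $M$ acts on it by the required character.

Let $\FF=\RR$. Because of $m_u$, the trivial type occurs in $I(\chi)$ only if $\chi(-1)=1$, and then once. By the Peirce reflections, the vectors in $V^-$ fixed by the stabilizer of $x_0$ lie in $V_{12}^-$, which has dimension $d/2\in\{1,2,4\}$. The stabilizer has no fixed vector in the orthogonal complement of $u_0$ in $V_{12}^-$. For $d=4$ this is seen from the complex conjugation of $V^-\simeq\Lambda^2\CC^r$, and for $d=8$ the stabilizer acts there through a group containing $\SO(3)$. Finally $M$ acts on $u_0$ by the same character as on $x_0$. So $V^-_\CC$ occurs only if $\chi(-1)=-1$, and then once.

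By Theorem~\ref{thmB}(1), the lemma now holds for all infinite-dimensional $\tau$. In Theorem~\ref{thmB}(2), the lowest type of $\tau'$ is higher than $\sigma$. So $W(\sigma)$ does not occur in $\Theta(\tau')$, and it survives in $\Theta(\tau_\chi)$.
\end{proof}

Call an irreducible quotient of $\Theta(\tau)$ \emph{principal} if it contains $W(\sigma)$.

\begin{corollary}\label{cor:Principal}
If $W(\sigma)$ generates $\Theta(\tau)$, then the maximal semisimple quotient of $\Theta(\tau)$ is irreducible and principal. An irreducible $\pi$ is a principal quotient of $\Theta(\tau)$ for at most one $\tau$.
\end{corollary}

\begin{proof}
A module generated by a $K$-type of multiplicity one has a unique maximal submodule. For the second claim, Lemma~\ref{lem:Types} shows that $\pi$ determines $\sigma$. It also determines the infinitesimal character of $\tau$ by Section~\ref{sec:MinRep}. Now use Fact~\ref{fact:PGL}.
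\end{proof}

Together with Proposition~\ref{prop:Generators}, this proves Theorem~\ref{thmA} except in the three cases below. In the first two it remains to treat spherical $\tau$, and to show that a non-principal quotient belongs to only one $\tau$.

\subsection{\texorpdfstring{$V=\Skew(2r,\FF)$ with $r\geq4$}{V=Skew(2r,F)}}\label{sec:Skew}

Let $U_0$, $U_1$, $U_2$ be symplectic spaces over $\FF$ of dimensions $2r$, $2$, $2$. Then $\co(V)=\mathfrak{so}(U_0\otimes U_1)$, $\frakg=\mathfrak{sp}(U_0)$ and $\frakg'=\mathfrak{sp}(U_1)$. Put $\upO_4=\upO(U_1\otimes U_2)$. Let $\omega$ be the Harish-Chandra module of the oscillator representation attached to $U_0\otimes U_1\otimes U_2$. It carries the dual pairs
$$ \upO(U_0\otimes U_1)\times\Sp(U_2)\qquad\text{and}\qquad\Sp(U_0)\times\upO_4, $$
which we split so that their maximal compact subgroups fix the Gaussian.

We use the following results on the classical correspondence. A non-zero big lift of an irreducible module has a unique irreducible quotient, and this quotient determines the module. The big lift of a spherical module is generated by the image of the Gaussian, and only spherical modules have spherical lifts \cite{How89}. In the stable range, unitary representations of the smaller member have non-zero lifts \cite{Li89}. Their big lifts are irreducible, apart from one boundary case that does not occur here \cite[Theorem A]{LM15}. Both pairs above are in the stable range.

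The $\Sp(U_2)$-coinvariants of $\omega$ thus form an irreducible spherical module. Its infinitesimal character is $(2r-2,\ldots,2,1,1,0)$, on both factors if $\FF=\CC$. This is the infinitesimal character of the Joseph ideal \cite{Jos76}, so the module is $\Pi$. The group $\SO_4/\Sp(U_2)\simeq\PGL(2,\FF)$ acts on it. This is the action of $G'$, since the two actions induce the same automorphisms of $\co(V)$ and in both $K'$ fixes $\psi_0$. By Frobenius reciprocity,
$$ \Hom_{G'}(\Pi,\tau)=\Hom_{\upO_4}\big(\omega,\Ind_{\SO_4}^{\upO_4}\tau\big). $$

If $\tau$ is spherical and non-trivial, the induced module is irreducible, because $\upO_4$ interchanges $\Sp(U_1)$ and $\Sp(U_2)$. It is also spherical. So $\psi_0$ generates $\Theta(\tau)$, and Corollary~\ref{cor:Principal} applies.

If $\tau$ is trivial, the induced module is $1\oplus\det$. As a module for $\Sp(U_0)$, the maximal semisimple quotient of $\Theta(\tau)$ is then a sum $\pi^+\oplus\pi^-$ of two irreducible modules, of which only $\pi^+$ is spherical. Each is therefore stable under $G$. The module $\pi^-$ determines $\det$, which occurs in no other $\Ind_{\SO_4}^{\upO_4}\tau$. This proves Theorem~\ref{thmA} for this $V$.

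\subsection{\texorpdfstring{$V$}{V} exceptional}

Here $r=3$ and $d=8$. The reflection $P(e-2c_3)$ and two elements $m_u$ with orthogonal $u$ show that $W_1^M=\CC(3c_3-e)$. So $W_1$ occurs exactly once in every spherical $I(\chi)$.

\begin{lemma}\label{lem:OneException}
There is at most one spherical $\tau$ such that $\psi_0$ does not generate $\Theta(\tau)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Bound}, $\Hom_K(W_1,\gr Q(\sigma_0))$ is free of rank at most one over $\CC[\Xi]$, where $\deg\Xi=2$. It vanishes in degree zero. In degree four it contains
$$ \Gamma:a\longmapsto\Tr(D^4L(a)), $$
which takes values in the image of $S(\frakp_\CC)$. At $\iota(x_0)$, the coordinate $D$ is a non-zero multiple of $h=4[L(x_0),L(\vartheta x_0)]$. By Fact~\ref{fact:Jordan}(3),
$$ \Tr(h^4L(3c_3-e))=3\cdot8-48\neq0. $$
So $\Gamma\neq0$, and $\CC[\Xi]\Gamma$ has codimension at most one.

Therefore $W_1$ occurs at most once in $Q'=Q(\sigma_0)/U(\frakg)\CC[\Omega]\psi_0$. It generates $Q'$ by Proposition~\ref{prop:Generators}, so $\Omega$ acts on $Q'$ by a scalar. Now $\Theta(\tau)/U(\frakg)\psi_0$ is a quotient of $Q'$, and a spherical $\tau$ is determined by its Casimir eigenvalue.
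\end{proof}

\begin{proposition}\label{prop:Exceptional}
For $\tau=\tau_{|\cdot|^{5/2}}$, the maximal semisimple quotient of $\Theta(\tau)$ is a sum $\pi^+\oplus\pi^-$ of two irreducible modules. The first contains $W_0$ but not $W_1$, and the second contains $W_1$ but not $W_0$.
\end{proposition}

\begin{proof}
We use Bourbaki's numbering, and write $\varrho$ for the half sum of positive roots. The Joseph ideal of $E_7$ has infinitesimal character $\varrho-\varpi_4$ \cite{Jos76}. By Kostant's theorem \cite{Kos69}, the spherical vector of a principal series with antidominant parameter generates an irreducible submodule. So $\Pi$ embeds into the representation induced, without normalization, from the character $|\varpi_4|$ of a Borel subgroup containing $\exp(0,0,V)$.

Restrict these functions to the Levi subgroup with Lie algebra $\mathfrak{str}(V)$. Its derived algebra $\mathfrak l=\frakg\oplus L(V_0)$ is of type $E_6$. By the Iwasawa decomposition, the image is generated by its spherical vector. By Kostant's theorem again, it is the irreducible spherical $\mathfrak l$-module $\Pi_6$ with parameter $\varrho-\varpi_4$. The restriction map $\mathsf r:\Pi\to\Pi_6$ vanishes on $(0,0,V)\Pi$. Since $\langle\varpi_4,\varpi_7^\vee\rangle=3$, it transforms under $a_t$ by $|t|^3$. Frobenius reciprocity gives a map
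$$ \Pi\to\Pi_6\boxtimes I'(|\cdot|^{5/2})\to\Pi_6\boxtimes\tau, $$
and hence a map $\Theta(\tau)\to\Pi_6$. The second arrow is bijective on the $K'$-types $\sigma_0$ and $\sigma_1$.

The parameter of $\Pi_6$ is invariant under the diagram automorphism of $E_6$. So $\Pi_6$ is isomorphic to its twist by the involution $T\mapsto-T^\#$ of $\mathfrak l$, whose fixed algebra is $\frakg$. Normalize the intertwiner to fix $\mathsf r(\psi_0)$. Its eigenspaces give a decomposition $\Pi_6=\Pi_6^+\oplus\Pi_6^-$ into $(\frakg,K)$-modules.

Consider $U=(V_0^+\otimes\frakp')_\CC\,\psi_0\simeq W_1\boxtimes\sigma_1$. The Iwasawa decomposition of $\frakg'$ gives $V^+\otimes\frakp'\subseteq L(V^+)+(0,0,V)+\frakK$. Hence $\mathsf r(U)$ is spanned by $L(V_0^+)\mathsf r(\psi_0)$, and lies in $\Pi_6^-$. It is non-zero, because $\mathfrak l\cap\frakP$ is irreducible under $\mathfrak l\cap\frakK$ and $\Pi_6$ is non-trivial.

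It follows that $W_0$ and $W_1$ both occur in $\Theta(\tau)$, each exactly once, and that they map injectively to $\Pi_6^+$ and $\Pi_6^-$ respectively. They generate $\Theta(\tau)$ by Proposition~\ref{prop:Generators}, so the maximal semisimple quotient has length at most two. The image of $\Theta(\tau)$ in $\Pi_6^+$ has an irreducible quotient without $W_1$. Its image in $\Pi_6^-$ has one without $W_0$. This proves the proposition.
\end{proof}

By Lemma~\ref{lem:OneException}, Corollary~\ref{cor:Principal} applies to all other $\tau$. Suppose that $\pi^-$ is also a quotient of $\Theta(\tau_1)$, where $\tau_1\not\simeq\tau_{|\cdot|^{5/2}}$. Then $\tau_1$ has the infinitesimal character of $\tau_{|\cdot|^{5/2}}$. Its lowest type is therefore $\sgn$ or $\sigma_3$ if $\FF=\RR$, and $\sigma_5$ if $\FF=\CC$. For $\sigma_3$ and $\sigma_5$, the type $W_1$ does not occur in $\Theta(\tau_1)$ by Lemma~\ref{lem:Types}. For $\sgn$, the unique irreducible quotient of $\Theta(\tau_1)$ contains $V^-_\CC$, which $\pi^-$ does not by the same lemma. These contradictions prove Theorem~\ref{thmA} for exceptional $V$.

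\subsection{\texorpdfstring{$V=\RR^{p,q}$}{V=R(p,q)}}

We keep the notation of Section~\ref{sec:RankTwoGraded}. Here $\rho=\frac{p+q-3}2$ lies in $\frac12+\ZZ$. By Howe and Tan \cite{HT93}, $\frakp$ maps the $K$-type $(i,j)$ of $I(\chi)$ into the sum of the types $(i\pm1,j\pm1)$. If the target exists, the corresponding component vanishes exactly under the following conditions:
\begin{align*}
(i+1,j+1)&:\ i+j=-\nu-\rho, & (i+1,j-1)&:\ j-i=\kappa+\nu+\tfrac12,\\
(i-1,j-1)&:\ i+j=\nu-\rho+2, & (i-1,j+1)&:\ j-i=\kappa-\nu-\tfrac32.
\end{align*}
Let $\Re\nu\geq0$. Then $I(\chi)$ is irreducible unless $\nu=m-\frac12$ for an integer $m\geq1$. In that case there are at most two proper non-zero submodules. One is cut out by $j-i\geq\kappa+m$ or by $j-i<\kappa-m$, depending on the parity of $\chi$. The other is cut out by $i+j>\nu-\rho$. The first is contained in the second, since
$$ \kappa+m-(\nu-\rho)=p-1>0,\qquad m+1-\kappa-(\nu-\rho)=q>0. $$
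So the submodules of $I(\chi)$ form a chain. By Theorem~\ref{thmB} and \eqref{eq:DSRankTwo}, every $\Theta(\tau)$ is a subquotient of a single $I(\chi)$. If it is non-zero, it therefore has a unique maximal submodule.

For $\nu=m-\frac12$, the module $\Theta(\tau_\chi)$ consists of those $K$-types of $I(\chi)$ that are not listed in \eqref{eq:DSRankTwo}. It vanishes if and only if $\chi(-1)=(-1)^{\kappa+m}$ and all $K$-types of this parity satisfy $j-i\geq\kappa+m$. The last condition means that $p=2$ and $\kappa+m\leq0$. This is the exception (c).

Finally, two inequivalent $\tau$ with the same infinitesimal character are among $\tau_\chi$, $\tau_{\chi\sgn}$ and, for $\nu=m-\frac12$, $\ds_{2m}$. Their big lifts have no $K$-type in common, so $\pi$ determines $\tau$. This completes the proof of Theorem~\ref{thmA}.\qed

\section{Examples}\label{sec:Examples}

The table lists the pairs covered by our results, and the exceptions from Theorem~\ref{thmA}(2). In the first three rows $r\geq3$.

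\begin{center}
\begin{tabular}{||c c c c c c||}
\hline
$V$ & $\co(V)$ & $G$ & $r$ & $d$ & exception\\
\hline\hline
$\Sym(r,\CC)$ & $\mathfrak{sp}(2r,\CC)$ & $\mathrm{PO}(r,\CC)$ & $r$ & $1$ & none\\
\hline
$M(r,\FF)$ & $\mathfrak{sl}(2r,\FF)$ & $\PGL(r,\FF)\rtimes\ZZ/2\ZZ$ & $r$ & $2$ & none\\
\hline
$\Skew(2r,\FF)$ & $\mathfrak{so}(2r,2r;\FF)$ & $\mathrm{PGSp}(2r,\FF)$ & $r$ & $4$ & (a) if $r\geq4$\\
\hline
$\CC^n$, $n\geq4$ & $\mathfrak{so}(n+2,\CC)$ & $\upO(n-1,\CC)$ & $2$ & $n-2$ & none\\
\hline
$\RR^{p,q}$ & $\mathfrak{so}(p+1,q+1)$ & $\upO(p-1,q)$ & $2$ & $p+q-2$ & (c) if $p=2<q$\\
\hline
$\Herm(3,\OO_s)$ & $\mathfrak e_{7(7)}$ & $F_{4(4)}$ & $3$ & $8$ & (b)\\
\hline
$\Herm(3,\OO)_\CC$ & $\mathfrak e_7(\CC)$ & $F_4(\CC)$ & $3$ & $8$ & (b)\\
\hline
\end{tabular}
\end{center}

For real $V$ with $r\geq3$, the $K$-type $V^-_\CC$ is the representation $\Lambda^2\CC^r$ of $\upO(r)$ if $d=2$, and $\CC^6\boxtimes\CC^2$ of $\Sp(3)\times\Sp(1)$ if $d=8$. If $d=4$, it is the sum of the representation $\Lambda^2\CC^r$ of $\mathrm U(r)$ and its dual, which the other component of $K$ interchanges.

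For $F_4(\CC)$, the module $I(\chi)$ is induced from the maximal parabolic subgroup with Levi factor of type $B_3$. If $\chi_0$ has degree $\pm m$, then $\tau_\chi$ corresponds to the unique constituent of $I(\chi)$ that contains the $m$-th Cartan power of the $26$-dimensional representation of $K$. The only further pair in the correspondence is $(\pi^-,\tau_{|\cdot|^{5/2}})$ from Proposition~\ref{prop:Exceptional}.

\begin{remark}\label{rem:Group}
In \cite{FL26} the first member of the pair is an open subgroup of $\Aut(V)$, which is the whole group in type $F_4$. Theorem~\ref{thmB}(1)--(3) and Theorem~\ref{thmC} hold for any open subgroup, with the same proofs. Theorem~\ref{thmA} is stated for the full group because a proper subgroup can have more exceptions. For example, for $\Skew(2r,\RR)$ with $r\geq4$, the argument of Section~\ref{sec:Skew} shows that the partner of $\sgn$ splits into two modules on the identity component.
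\end{remark}

\begin{thebibliography}{HKM14}

\bibitem[BS17]{BS17} Y.~Bao and B.~Sun, \emph{Coincidence of algebraic and smooth theta correspondences}, Represent. Theory \textbf{21} (2017).

\bibitem[FK94]{FK94} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[FL26]{FL26} J.~Frahm and Q.~Labriet, \emph{Exceptional theta correspondences via Plancherel formulas for rank one symmetric spaces}, arXiv:2603.11401.

\bibitem[HKM14]{HKM14} J.~Hilgert, T.~Kobayashi and J.~M\"ollers, \emph{Minimal representations via Bessel operators}, J. Math. Soc. Japan \textbf{66} (2014).

\bibitem[How89]{How89} R.~Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem[HT93]{HT93} R.~Howe and E.-C.~Tan, \emph{Homogeneous functions on light cones: the infinitesimal structure of some degenerate principal series representations}, Bull. Amer. Math. Soc. \textbf{28} (1993).

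\bibitem[Jos76]{Jos76} A.~Joseph, \emph{The minimal orbit in a simple Lie algebra and its associated maximal ideal}, Ann. Sci. \'Ecole Norm. Sup. \textbf{9} (1976).

\bibitem[KS23]{KS23} E.~Karasiewicz and G.~Savin, \emph{The dual pair $\mathrm{Aut}(C)\times F_4$ ($p$-adic case)}, arXiv:2312.02853.

\bibitem[Kna86]{Kna86} A.~W.~Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem[K\O03]{KO03} T.~Kobayashi and B.~{\O}rsted, \emph{Analysis on the minimal representation of $\upO(p,q)$, I and III}, Adv. Math. \textbf{180} (2003).

\bibitem[Kos69]{Kos69} B.~Kostant, \emph{On the existence and irreducibility of certain series of representations}, Bull. Amer. Math. Soc. \textbf{75} (1969).

\bibitem[KR71]{KR71} B.~Kostant and S.~Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971).

\bibitem[Li89]{Li89} J.-S.~Li, \emph{Singular unitary representations of classical groups}, Invent. Math. \textbf{97} (1989).

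\bibitem[LM15]{LM15} H.~Y.~Loke and J.~Ma, \emph{Invariants and $K$-spectrums of local theta lifts}, Compos. Math. \textbf{151} (2015).

\bibitem[LS26]{LS26} H.~Y.~Loke and G.~Savin, \emph{A finiteness result for split exceptional dual pairs}, arXiv:2610.38222.

\bibitem[Sav94]{Sav94} G.~Savin, \emph{Dual pair $G_J\times\PGL_2$ where $G_J$ is the automorphism group of the Jordan algebra $J$}, Invent. Math. \textbf{118} (1994).

\bibitem[Sav26]{Sav26} G.~Savin, \emph{The split exceptional theta correspondence for $\PGL_2\times F_4$}, arXiv:2611.36739.

\bibitem[Wal92]{Wal92} N.~R.~Wallach, \emph{Real reductive groups II}, Academic Press, 1992.

\end{thebibliography}

\end{document}
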